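\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\bT{{\mathbb T}}
\def\mH{{\mathcal H}}
\def\mN{{\mathcal N}}
\def\mW{{\mathcal W}}
\def\rH{\mathrm{H}}
\def\dH{\hat{\mathrm{H}}}
\def\free{\mathrm{free}}
\def\tor{\mathrm{tor}}
\def\WF{\mathrm{WF}}
\def\Conf{\mathfrak{C}}
\def\Dyn{\mathsf{Dyn}}
\def\Topf{\mathsf{Top}_\free}
\def\Topt{\mathsf{Top}_\tor}
\def\dd{\mathrm{d}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\cu}{curv}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\im}{Im}

\title{A direct construction of Hadamard states for Abelian duality}
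\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small {\bf Abstract}.
Benini, Capoferri and Dappiaggi obtained a duality invariant Hadamard state for Abelian gauge fields with discrete electric and magnetic fluxes, as a product of three states. We give a short proof of their theorem. The state is defined by one formula: it is a Gaussian in the curvature on topologically trivial observables and it vanishes on all others. The formula involves no splitting, so that duality invariance can be read off from it. The factorization into three sectors is obtained by taking a symplectic complement. The proof covers every globally hyperbolic spacetime with compact Cauchy surface, ultra-static or not.}

\section{Introduction}

Abelian duality exchanges the electric and the magnetic fluxes of a gauge field. When both fluxes are discrete, the natural language for it is differential cohomology \cite{FMS}. Becker, Benini, Schenkel and Szabo \cite{BBSS} turned this into a quantum field theory on globally hyperbolic spacetimes. Its observables form a Weyl algebra $\mW(\Conf^k)$ over a group $\Conf^k$ of pairs of differential characters, and duality is an isomorphism between the algebras of degree $k$ and $m-k$, where $m$ is the spacetime dimension.

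States for this theory were constructed by Benini, Capoferri and Dappiaggi \cite{BCD}, see also \cite{Cap}. Their main result \cite[Thm.\ 4.13]{BCD}\footnote{Numbered statements of \cite{BCD} refer to the 2016 arXiv version.} concerns spacetimes with compact Cauchy surface. It asserts that $\mW(\Conf^k)$ is a tensor product of one dynamical and two topological factors, and that it carries a product state which is preserved by duality and whose dynamical factor satisfies the microlocal spectrum condition \cite{Rad,SV}. Their proof, the only one we know, splits three exact sequences and adjusts the splittings to one another, to the symplectic form and to duality. The dynamical state is then extracted, on ultra-static spacetimes, from an indefinite bisolution of the wave equation, whose unphysical modes are shown to cancel.

We start instead from the state of the full theory,
\begin{equation}\label{eqState}
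\omega(W(x))=\begin{cases}\exp\big(-2\pi\|K\cu x\|^2\big)&\text{if }\ch x=0,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
where $\cu$ is the curvature, $\ch$ is the characteristic class and $K$ maps field strengths into a Hilbert space. This shortens the proof in three places. First, duality invariance reduces to a symmetry of the norm $\|K\cdot\|$, so that no splitting has to be compatible with duality. Second, the factorization needs only one choice, a lift of the free part of the fluxes; the other two splittings are replaced by an orthogonal complement. Third, the two-point function is a scalar product from the outset, so that there is no indefinite bisolution and nothing to cancel. We also prove the theorem in the generality in which it is stated, without assuming an ultra-static metric.

The tools are not new. The lift in Section \ref{secDec} is a basis-free form of the first step in the proof of \cite[Thm.\ 3.4]{BCD}, and the three factor states are those of \cite{BCD} wherever the latter are constructed. Extending a state by zero from a subgroup is familiar from non-regular representations of Weyl algebras \cite{AMS}, and $K$ is a one-particle structure in the sense of \cite{KW}. General metrics are reached by the deformation argument of Fulling, Narcowich and Wald \cite{FNW}, which has been applied to the Maxwell potential in \cite{FP,MS}. The wavefront set is computed by the Hilbert space method of Strohmaier, Verch and Wollenberg \cite{SVW}, see also \cite{FewA}.
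\vskip 1em

Section \ref{secPre} fixes the notation and lists the results that we quote. Section \ref{secDec} decomposes the group of observables. Section \ref{secStates} constructs the states and proves the main result, Theorem \ref{thmMain}. It ends with the Lorentz cylinder, where no decomposition commutes with duality, although \eqref{eqState} is invariant.

\section{Preliminaries}\label{secPre}

Throughout, $M$ is a connected, oriented and time-oriented globally hyperbolic spacetime of dimension $m$, with compact Cauchy surface. By \cite{BS} we may write
\begin{equation}\label{eqMetric}
M=\bR\times\Sigma,\qquad g=-N^2\dd t^2+\gamma_t ,
\end{equation}
where $N>0$, $\partial_t$ is future directed and each slice $\{t\}\times\Sigma$ is a spacelike Cauchy surface. We orient the slices so that $\dd t\wedge\mathrm{vol}_\Sigma$ is positive. We fix $1\le k\le m-1$\footnote{For $k=0$ and $k=m$ the dynamical sector is zero. Everything below then holds with $K=0$, except that the two-point function vanishes and there is no spectrum condition to impose.} and set $\epsilon=(-1)^{k(m-k)}$ and $\bT=\bR/\bZ$. For a graded group we write $A^{p,q}=A^p\times A^q$. Scalar products are antilinear in the first entry.

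\subsection{Differential cohomology}

We need the following properties of the graded commutative ring $\dH^\ast(M;\bZ)$ of differential characters \cite{BB}. In degree $p$ there are homomorphisms $\cu$ to $\Omega^p(M)$ and $\ch$ to $\rH^p(M;\bZ)$, and homomorphisms $\iota$ from $\Omega^{p-1}(M)$ and $\kappa$ from $\rH^{p-1}(M;\bT)$. The image of $\iota$ is $\ker\ch$ and the image of $\kappa$ is $\ker\cu$. Moreover $\cu\iota A=\dd A$, the image of $\ch\circ\,\kappa$ is the torsion subgroup $\rH^p_\tor(M;\bZ)$, and $\ker\cu\cap\ker\ch$ is the torus $\rH^{p-1}(M;\bR)/\rH^{p-1}_\free(M;\bZ)$. Products obey
\begin{equation}\label{eqRing}
\iota A\cdot h=\iota(A\wedge\cu h),\qquad \kappa u\cdot h=\kappa(u\smile\ch h).
\end{equation}
A character of degree $m$ can be evaluated on the cycle $\Sigma$, with $(\iota A)[\Sigma]=\int_\Sigma A \bmod\bZ$ and $(\kappa u)[\Sigma]=u[\Sigma]$.

\subsection{Configurations and observables}

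The observables of \cite{BBSS} are labelled by the group
\begin{equation}
\Conf^k=\big\{x=(h,\tilde h)\in\dH^{k,m-k}(M;\bZ):\ \cu h=\ast\cu\tilde h\big\},\qquad
\sigma(x,x')=(\tilde h\cdot h'-\tilde h'\cdot h)[\Sigma]\in\bT .
\end{equation}
Set $\cu x=\cu h$ and $\ch x=(\ch h,\ch\tilde h)$. The map $\ch:\Conf^k\to\rH^{k,m-k}(M;\bZ)$ is onto \cite[Thm.\ 2.2]{BBSS}, and $\sigma$ does not depend on the slice \cite[Rem.\ 2.8]{BBSS}. Duality is the isomorphism
\begin{equation}\label{eqZeta}
\zeta:\Conf^k\longrightarrow\Conf^{m-k},\qquad (h,\tilde h)\longmapsto(\tilde h,-\epsilon h),
\end{equation}
which preserves $\sigma$ by graded commutativity. The three sectors of \cite{BCD} are as follows.

The \emph{dynamical sector} $\Dyn^k$ consists of the forms $F=\dd A=\ast\,\dd\tilde A\in\Omega^k(M)$, with
\begin{equation}
\sigma_\Dyn(F,F')=\int_\Sigma\tilde A\wedge F'-\tilde A'\wedge F .
\end{equation}
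By Stokes' theorem this real number depends neither on the potentials nor on the slice. We reduce it modulo $\bZ$ when $\Dyn^k$ is regarded as a group.

Let $T=\rH^{k-1,m-k-1}(M;\bR)/\rH_\free^{k-1,m-k-1}(M;\bZ)$, which is the subgroup $\ker\cu\cap\ker\ch$ of $\Conf^k$. Let $Z=\rH^{k,m-k}_\free(M;\bZ)$, and write $[x]\in Z$ for $\ch x$ modulo torsion. By \eqref{eqRing},
\begin{equation}\label{eqB}
\sigma(\theta,x)=b(\theta,[x])\quad\text{for }\theta\in T,\ x\in\Conf^k,\qquad
b\big((u,\tilde u),(z,\tilde z)\big)=(\tilde u\smile z-\epsilon\,u\smile\tilde z)[\Sigma].
\end{equation}
Poincar\'e duality on $\Sigma$ says that
\begin{equation}\label{eqPD}
T\longrightarrow\mathrm{Hom}(Z,\bT),\quad\theta\longmapsto b(\theta,\cdot)\quad\text{is an isomorphism.}
\end{equation}
The \emph{torsion-free topological sector} is $\Topf^k=T\oplus Z$, with $\sigma_\free((\theta,z),(\theta',z'))=b(\theta,z')-b(\theta',z)$.

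The \emph{torsion topological sector} is $\Topt^k=\rH_\tor^{k,m-k}(M;\bZ)$, with
\begin{equation}
\sigma_\tor\big((c,\tilde c),(c',\tilde c')\big)=(\tilde u\smile c'-\tilde u'\smile c)[\Sigma],\qquad\text{where }\ch\kappa\tilde u=\tilde c,\quad\ch\kappa\tilde u'=\tilde c'.
\end{equation}
Duality acts on the first sector by $\zeta_\Dyn F=\ast^{-1}F$, and on $T$, $Z$ and $\Topt^k$ by the formula \eqref{eqZeta}.

\subsection{The wave operator}

Let $(\alpha,\alpha')=\int_M\alpha\wedge\ast\alpha'$, let $\delta$ be the formal adjoint of $\dd$ and let $\Box=\delta\dd+\dd\delta$. Denote by $\mN$ the set of non-zero null covectors, and by $\mN^+$ those with $\xi(\partial_t)<0$, which are the duals of future directed vectors. We write $(p,\xi)\sim(q,\eta)$ if the two covectors lie on the same orbit of the null geodesic flow. Each orbit meets each slice. We quote three standard facts.
\begin{enumerate}
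\item[(W1)] The Cauchy problem for $\Box$ on any slice is uniquely solvable, with continuous dependence on the data in the $C^\infty$ topology. The retarded and advanced Green operators $G^\pm$ are unique and continuous \cite[Ch.\ 3]{BGP}. They commute with $\dd$ and $\delta$, because $\Box$ does. We set $G=G^+-G^-$.
\item[(W2)] The wavefront set of a distributional solution of $\Box F=0$ is a union of orbits in $\mN$. If the wavefront set of a bisolution contains $(p,\xi;q,\eta)\in\mN\times\mN$, then it contains $(p,\xi;q',\eta')$ for all $(q',\eta')\sim(q,\eta)$. See \cite{Den} and \cite[Sect.\ 3.2]{SV}.
\item[(W3)] The kernel of $G$ has wavefront set $\{(p,\xi;q,-\eta)\in\mN\times\mN:(p,\xi)\sim(q,\eta)\}$. See \cite[Thm.\ A.5]{San} or \cite[Thm.\ 1.1]{FewB}.
\end{enumerate}
A two-point function $\omega_2$ satisfies the \emph{microlocal spectrum condition} if
\begin{equation}\label{eqMSC}
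\WF(\omega_2)=\big\{(p,\xi;q,-\eta):\ (p,\xi)\sim(q,\eta),\ (p,\xi)\in\mN^+\big\}.
\end{equation}

\section{Symplectically orthogonal decomposition}\label{secDec}

Consider an isomorphism of groups
\begin{equation}\label{eqPhi}
\Conf^k\longrightarrow\Dyn^k\oplus\Topf^k\oplus\Topt^k,\qquad x\longmapsto\big(F,(\theta,z),c\big),
\end{equation}
which carries $\sigma$ to $\sigma_\Dyn+\sigma_\free+\sigma_\tor$. We call it \emph{adapted} if $\ch x=0$ is equivalent to $z=0$ and $c=0$, and if $F=\cu x$ in that case. The decompositions of \cite[Sect.\ 3.4]{BCD} are adapted by their definition.

\begin{proposition}\label{prpDec}
An adapted isomorphism exists.
\end{proposition}

\begin{proof}
Let $\Conf_0=\{x\in\Conf^k:[x]=0\}$. Its elements are exactly the pairs $(\iota A+\kappa u,\iota\tilde A+\kappa\tilde u)$ with $\dd A=\ast\,\dd\tilde A$. Hence $(\cu,\ch):\Conf_0\to\Dyn^k\oplus\Topt^k$ is onto, with kernel $T$. By \eqref{eqRing} the images of $\iota$ and $\kappa$ have zero product, and therefore
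\begin{equation}\label{eqRed}
\sigma(x,x')=\sigma_\Dyn(\cu x,\cu x')+\sigma_\tor(\ch x,\ch x')\qquad\text{for }x,x'\in\Conf_0 .
\end{equation}

Since $Z$ is free, there is a homomorphism $s_0:Z\to\Conf^k$ with $[s_0z]=z$. Write $s_0z=(h_z,\tilde h_z)$. By \eqref{eqPD} there is a homomorphism $\vartheta:Z\to T$ with $b(\vartheta z,z')=(\tilde h_z\cdot h_{z'})[\Sigma]$. The lift $s=s_0-\vartheta$ is isotropic, because \eqref{eqB} gives
\[
\sigma(sz,sz')=\sigma(s_0z,s_0z')-b(\vartheta z,z')+b(\vartheta z',z)=0 .
\]
Thus $(\theta,z)\mapsto\theta+sz$ identifies $\Topf^k$, together with its pairing, with $T\oplus sZ$.

Let $R=\{y\in\Conf_0:\sigma(y,sZ)=0\}$. By \eqref{eqB} it is orthogonal to $T\oplus sZ$. For $x\in\Conf_0$, \eqref{eqPD} provides exactly one $\theta\in T$ with $\sigma(x,sz)=\sigma(\theta,sz)$ for all $z$. Hence $\Conf_0=R\oplus T$ and $\Conf^k=R\oplus T\oplus sZ$. By \eqref{eqRed}, $(\cu,\ch)$ identifies $R$, together with its pairing, with $\Dyn^k\oplus\Topt^k$. The required map is $y+\theta+sz\mapsto(\cu y,(\theta,z),\ch y)$.
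\end{proof}

\begin{remark}
If $s$ is an isotropic lift in degree $k$, then $\zeta s\zeta^{-1}$ is one in degree $m-k$, and duality intertwines the two resulting decompositions. This is the compatibility of \cite[Thm.\ 3.4]{BCD}. We shall not need it.
\end{remark}

\section{Quantization and states}\label{secStates}

\subsection{Quantization}

Let $X$ be an Abelian group with an alternating bi-homomorphism $\sigma:X\times X\to\bT$. Its Weyl algebra $\mW(X)$ is the universal C$^\ast$-algebra generated by unitaries $W(x)$, $x\in X$, with
\begin{equation}
W(x)W(y)=e^{2\pi i\sigma(x,y)}\,W(x+y).
\end{equation}
This is the enveloping C$^\ast$-algebra used in \cite{BCD}. An isomorphism $\zeta$ preserving the pairings induces an isomorphism $\mW(\zeta):W(x)\mapsto W(\zeta x)$. A representation of the Weyl relations of an orthogonal sum $X_1\oplus X_2$ is the same as a pair of commuting representations for $X_1$ and $X_2$. Therefore
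\begin{equation}\label{eqTensor}
\mW(X_1\oplus X_2)\simeq\mW(X_1)\otimes\mW(X_2),\qquad W(x_1,x_2)\longmapsto W(x_1)\otimes W(x_2),
\end{equation}
where $\otimes$ is the maximal tensor product, denoted $\check\otimes$ in \cite{BCD}. All our states come from the next lemma.

\begin{lemma}\label{lemState}
Let $Y\subseteq X$ be a subgroup, and let $K$ be an additive map from $Y$ to a complex Hilbert space with $\sigma(y,y')=-2\im\la Ky,Ky'\ra \bmod\bZ$. Then there is a unique state on $\mW(X)$ with $\omega(W(x))=e^{-2\pi\|Kx\|^2}$ for $x\in Y$ and $\omega(W(x))=0$ for $x\notin Y$.
\end{lemma}

\begin{proof}
The kernel $\omega(W(x)^\ast W(x'))$ vanishes unless $x$ and $x'$ lie in the same coset of $Y$. For $x=x_0+y$ and $x'=x_0+y'$ it equals
\[
\overline{a(y)}\,a(y')\,e^{4\pi\la Ky,Ky'\ra},\qquad a(y)=e^{-2\pi i\sigma(x_0,y)-2\pi\|Ky\|^2}.
\]
This is positive semidefinite, by the exponential series and Schur's product theorem. So $\omega$ is positive and normalized on the $\ast$-algebra spanned by the generators. These act as unitaries in the GNS representation, which therefore extends to $\mW(X)$.
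\end{proof}

\subsection{States for the dynamical sector}

We first identify the observable that measures the field strength smeared with a test form.

\begin{lemma}\label{lemL}
The operator $L=G\dd\delta$ maps $\Omega^k_{\mathrm c}(M)$ onto $\Dyn^k$, and $\sigma_\Dyn(L\rho,F')=(\rho,F')$ for all $F'\in\Dyn^k$.
\end{lemma}

\begin{proof}
We have $L\rho=\dd G\delta\rho=-\delta G\dd\rho\in\Dyn^k$. Put $F^+=G^+\dd\delta\rho$. Then $F^+-\rho=-\delta G^+\dd\rho=\ast\,\dd\tilde A^+$, where $\tilde A^+$ and $F^+$ vanish at early times. Near a slice $t=t_0$ later than the support of $\rho$ we have $L\rho=F^+=\ast\,\dd\tilde A^+$. Stokes' theorem and the identity $\ast^{-1}\alpha\wedge\alpha'=-\alpha\wedge\ast\alpha'$ give
\[
\sigma_\Dyn(L\rho,F')=\int_{t\le t_0}\ast^{-1}(F^+-\rho)\wedge F'-\ast^{-1}F'\wedge F^+=(\rho,F').
\]
Given $F=\dd A=\delta C\in\Dyn^k$, let $\chi(t)$ be $0$ at early and $1$ at late times. Then $\rho=\dd(\chi A)-\delta(\chi C)$ has compact support and $\dd\delta\rho=\Box\,\dd(\chi A)$. By (W1), $G^+\dd\delta\rho=\dd(\chi A)$ and $G^-\dd\delta\rho=\dd(\chi A)-F$. So $L\rho=F$.
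\end{proof}

Let $K$ be a real linear map from $\Dyn^k$ to a complex Hilbert space $\mH$, continuous for the $C^\infty$ topology. Each $v\in\mH$ defines a distribution $F_v$, given on real test forms by $F_v(\rho)=\la KL\rho,v\ra$. It solves the wave equation, since $L\Box=0$. We say that $K$ has \emph{positive frequency} if
\begin{equation}\label{eqPos}
\sigma_\Dyn(F,F')=-2\im\la KF,KF'\ra\qquad\text{and}\qquad\bigcup_{v\in\mH}\WF(F_v)=\mN^+ .
\end{equation}
By (W2), the second equality holds as soon as it holds over one slice.

\begin{lemma}\label{lemK}
There are positive frequency maps $K$ in degrees $k$ and $m-k$ such that $\|K\zeta_\Dyn F\|=\|KF\|$ for all $F\in\Dyn^k$.
\end{lemma}

\begin{proof}
\emph{Ultra-static metrics.} Let $g=-\dd t^2+\gamma$, and let $\triangle$ be the Hodge Laplacian of $(\Sigma,\gamma)$. Let $\mH$ be the $L^2$-closure of the complex coexact $(k-1)$-forms on $\Sigma$, and let $\Pi$ be the orthogonal projection onto it. Since $\Sigma$ is compact, $\Lambda=\triangle^{1/2}$ has a bounded inverse on $\mH$.

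Write $F=B+\dd t\wedge E$ at $t=0$, and let $\tilde B$ be the pullback of $\ast^{-1}F$ to this slice. Both $B$ and $\tilde B$ are exact, so $E=(-1)^{m-k}\ast_\Sigma\tilde B$ is coexact, and $B=\dd_\Sigma A$ for a unique coexact $A$. Integration by parts gives $\sigma_\Dyn(F,F')=\la E,A'\ra-\la E',A\ra$. Hence the continuous map
\begin{equation}
KF=2^{-1/2}\big(\Lambda^{-1/2}E-i\Lambda^{1/2}A\big)
\end{equation}
satisfies the first equality in \eqref{eqPos}. Its norm is
\begin{equation}
\|KF\|^2=\tfrac12\|\triangle^{-1/4}B\|^2+\tfrac12\|\triangle^{-1/4}\tilde B\|^2 ,
\end{equation}
which is invariant under duality, because $\zeta_\Dyn$ replaces $(B,\tilde B)$ by $(\tilde B,-\epsilon B)$.

Let $j(t)$ and $a(t)$ be the spatial parts of $\delta\rho$ and $G\delta\rho$. The operator $\Box$ acts on spatial parts as $\partial_t^2+\triangle$, so $\Pi a(t)=\int\Lambda^{-1}\sin(\Lambda(t-t'))\,\Pi j(t')\,\dd t'$. The data of $L\rho=\dd G\delta\rho$ are $A=\Pi a(0)$ and $E=\partial_t\Pi a(0)$. It follows that
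\begin{equation}\label{eqModes}
KL\rho=\int(2\Lambda)^{-1/2}e^{i\Lambda t}\,\Pi j(t)\,\dd t,\qquad\text{that is,}\qquad F_v=\dd\big((2\Lambda)^{-1/2}e^{-i\Lambda t}v\big).
\end{equation}
Localize $(2\Lambda)^{-1/2}e^{-i\Lambda t}v$ by a product cutoff $f(t)\phi(y)$. Its Fourier transform at frequency $\tau$ is bounded by a constant times $\sup_{\lambda\ge0}|\hat f(\tau+\lambda)|$, uniformly in the spatial momentum. This decays rapidly as $\tau\to+\infty$. So $\WF(F_v)$ contains no covector with $\xi(\partial_t)>0$, and (W2) yields $\WF(F_v)\subseteq\mN^+$.

Conversely, let $(p,\xi)\in\mN^+$ lie over $t=0$. Choose coordinates $y$ on $\Sigma$, centred at $p$, in which the spatial part of $\xi$ is $\dd y^1$. Let $\alpha=\phi\,|y^1|\,\dd y^2\wedge\dots\wedge\dd y^k$, where $\phi$ is a cutoff equal to $1$ near $p$. This form is of Sobolev class $H^1$, so $v=(2\Lambda)^{1/2}\Pi\alpha\in\mH$. The pullback of $F_v$ to $t=0$ is $\dd_\Sigma\Pi\alpha=\dd_\Sigma\alpha$. Near $p$ it equals $\mathrm{sgn}(y^1)\,\dd y^1\wedge\dots\wedge\dd y^k$, which is singular at $(p,\dd y^1)$. By the restriction theorem \cite[Thm.\ 8.2.4]{Hor}, $\WF(F_v)$ contains a covector at $p$ with spatial part $\dd y^1$. The only such covector in $\mN^+$ is $\xi$. This proves \eqref{eqPos}.
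\vskip .5em

\emph{General metrics.} Every metric of the form \eqref{eqMetric} is globally hyperbolic, with the slices as Cauchy surfaces. Indeed, $\Sigma$ is compact, so on a bounded time interval a causal curve has bounded speed and can be continued.

Suppose that two such metrics $g$ and $g'$ agree on a slab $U=I\times\Sigma$, with $I$ an open interval. For $F\in\Dyn^k(g)$, let $SF$ be the solution of the wave equation of $g'$ which equals $F$ on $U$. By uniqueness in (W1), $SF$ is closed and coclosed. Both $SF$ and its Hodge dual are exact, because they are exact on $U$ and $U\hookrightarrow M$ is a homotopy equivalence. Thus $S:\Dyn^k(g)\to\Dyn^k(g')$ is a linear homeomorphism. It preserves $\sigma_\Dyn$ and commutes with $\zeta_\Dyn$, as both claims can be checked on $U$. The Green operators of both metrics restrict to those of $U$, so $SL\rho=L'\rho$ for $\rho$ supported in $U$. Consequently $K$ and $K'=KS^{-1}$ define the same distributions $F_v$ on $U$. If the maps $K$ have the properties in the statement, so do the maps $K'$.

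Now let $g_0=-\dd t^2+\gamma_0$ and $g_1=(1-\chi)g_0+\chi g$, where $0\le\chi(t)\le1$ vanishes for $t\le1$ and equals $1$ for $t\ge2$. We pass from $g_0$ to $g_1$ through the slab $t<1$, and from $g_1$ to $g$ through the slab $t>2$.
\end{proof}

Fix the maps $K$ just constructed. Lemma \ref{lemState}, with $Y=X=\Dyn^k$, gives the state
\begin{equation}
\omega_\Dyn(W(F))=e^{-2\pi\|KF\|^2}.
\end{equation}
In the normalization of \cite{BCD}, its two-point function is given on real test forms by
\begin{equation}
\omega_2(\rho,\rho')=-\tfrac1{4\pi}\,\partial_r\partial_{r'}\,\omega_\Dyn\big(W(rL\rho)W(r'L\rho')\big)\big|_{r=r'=0}=\la KL\rho,KL\rho'\ra .
\end{equation}
This is a distributional bisolution of the wave equation. If $g$ is ultra-static, no deformation is needed and \eqref{eqModes} gives
\[
\omega_2(\rho,\rho')=\iint\big\la\Pi j(t),(2\Lambda)^{-1}e^{-i\Lambda(t-t')}\Pi j'(t')\big\ra\,\dd t\,\dd t' ,
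\]
so that $\omega_\Dyn$ is the ground state of \cite[Sect.\ 4.2]{BCD}.

\begin{proposition}\label{prpHad}
The two-point function $\omega_2$ satisfies the microlocal spectrum condition \eqref{eqMSC}.
\end{proposition}

\begin{proof}
Let $u$ be the complex linear extension of $KL$. For a real test form $\rho$ supported in a chart with coordinates $y$, put $\rho_\xi=e^{-i\xi\cdot y}\rho$. The norm $\|u(\rho_\xi)\|$ is polynomially bounded, by continuity, and
\begin{equation}\label{eqFT}
F_v(\rho_\xi)=\la u(\rho_{-\xi}),v\ra,\qquad\omega_2(\rho_\xi,\rho'_\eta)=\la u(\rho_{-\xi}),u(\rho'_\eta)\ra .
\end{equation}

Let $(p,\xi_0)\notin\mN^+$ with $\xi_0\ne0$. Choose a neighbourhood $O$ of $p$ and a closed conic neighbourhood $V$ of $\xi_0$ such that $O\times V$ avoids $\mN^+$. For $\rho$ supported in $O$ and every $v$, the function $F_v(\rho_\xi)$ decays rapidly on $V$ \cite[Lem.\ 8.2.1]{Hor}. By the uniform boundedness principle, so does $\|u(\rho_{-\xi})\|$. By \eqref{eqFT} and the Cauchy--Schwarz inequality, no point of $\WF(\omega_2)$ has first entry $(p,\xi_0)$ or second entry $(p,-\xi_0)$. Thus
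\[
\WF(\omega_2)\subseteq(\mN^+\cup0)\times(-\mN^+\cup0).
\]
For the transposed kernel the signs are reversed, so the two wavefront sets are disjoint. Hence $\WF(\omega_2)$ is contained in the wavefront set of the difference, which by \eqref{eqPos} and Lemma \ref{lemL} is
\[
\omega_2(\rho,\rho')-\omega_2(\rho',\rho)=-i\,(\rho,G\dd\delta\rho').
\]
Now (W3) gives the inclusion $\subseteq$ in \eqref{eqMSC}.

Conversely, let $(p,\xi)\in\mN^+$. By \eqref{eqPos}, some $F_v$ is singular at $(p,\xi)$. Since \eqref{eqFT} gives $|F_v(\rho_\eta)|^2\le\|v\|^2\,\omega_2(\rho_\eta,\rho_{-\eta})$, the point $(p,\xi;p,-\xi)$ belongs to $\WF(\omega_2)$. Moving its second entry along the orbit by (W2), we obtain the inclusion $\supseteq$.
\end{proof}

\subsection{States for the topological sectors and for the full theory}

Apply Lemma \ref{lemState} with $K=0$ to the isotropic subgroups $T\subseteq\Topf^k$ and $0\subseteq\Topt^k$. We obtain the two topological states of \cite{BCD},
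\begin{equation}
\omega_\free(W(\theta,z))=\begin{cases}1&\text{if }z=0,\\0&\text{otherwise,}\end{cases}\qquad
\omega_\tor(W(c))=\begin{cases}1&\text{if }c=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thmMain}
Let $M$ be an $m$-dimensional globally hyperbolic spacetime with compact Cauchy surface. Formula \eqref{eqState}, with $K$ as in Lemma \ref{lemK}, defines states $\omega$ on $\mW(\Conf^k)$ and $\mW(\Conf^{m-k})$ with the following properties.
\begin{enumerate}
\item[(i)] Adapted isomorphisms \eqref{eqPhi} exist, and each of them induces a factorization
\[
\mW(\Conf^k)\simeq\mW(\Dyn^k)\otimes\mW(\Topf^k)\otimes\mW(\Topt^k)
\]
under which $\omega=\omega_\Dyn\otimes\omega_\free\otimes\omega_\tor$.
\item[(ii)] $\omega\circ\mW(\zeta)=\omega$, and likewise for each of the three factors.
\item[(iii)] The state $\omega_\Dyn$ satisfies the microlocal spectrum condition.
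\end{enumerate}
For $m=2k$ the two states in (ii) are one and the same.
\end{theorem}

\begin{proof}
By \eqref{eqRed} and \eqref{eqPos}, Lemma \ref{lemState} applies to the subgroup $\ker\ch\subseteq\Conf^k$ and the map $K\circ\cu$. So $\omega$ is a state.

The factorization follows from Proposition \ref{prpDec} and \eqref{eqTensor}. The product state vanishes on $W(x)$ unless $z=0$ and $c=0$, and then it equals $e^{-2\pi\|KF\|^2}$. By the definition of an adapted isomorphism this is \eqref{eqState}, which proves (i).

Duality preserves the condition $\ch x=0$, and $\cu\zeta x=\zeta_\Dyn\cu x$. It also preserves the conditions $z=0$ and $c=0$ in the topological sectors. So (ii) follows from $\|K\zeta_\Dyn F\|=\|KF\|$. Statement (iii) is Proposition \ref{prpHad}. Finally, \eqref{eqState} depends only on $K$, and for $m=2k$ the proof of Lemma \ref{lemK} produces a single map $K$.
\end{proof}

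\begin{remark}
Let $(\pi_\omega,\Psi)$ denote the GNS representation and its cyclic vector in either degree. By (ii), the map $\pi_\omega(W(x))\Psi\mapsto\pi_\omega(W(\zeta x))\Psi$ extends to a unitary operator which implements duality.
\end{remark}

\subsection{An example: the Lorentz cylinder}

For $m=2k$ one might try to deduce (ii) from a single decomposition that commutes with duality, as proposed in \cite[Rem.\ 3.5]{BCD}. Such a decomposition need not exist. Take $M=\bR\times\mathbb S^1$ and $k=1$, so that $\Topt^1=0$ and $\zeta(h,\tilde h)=(\tilde h,h)$.

A character $h$ of degree one on $\mathbb S^1$ is a map $\mathbb S^1\to\bT$, and $(h\cdot h)[\mathbb S^1]$ is half its winding number modulo $\bZ$. This is the simplest case of the relation with Steenrod squares \cite{Gomi}, and it can be seen directly. The expression is additive in $h$ by graded commutativity, and it vanishes on $\iota A$ because $\int A\,\dd A=0$. It remains to consider the identity map. The product of the two projections of $\bT^2$ has the area form as curvature and vanishes on both axes. The axes and the diagonal bound a triangle of area $\frac12$, so its value on the diagonal is $\frac12$.

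It follows that
\[
\sigma(x,\zeta x)=(\tilde h\cdot\tilde h-h\cdot h)[\mathbb S^1]=\tfrac12\qquad\text{whenever }\ch x=(1,0).
\]
On the sectors the corresponding expression vanishes identically: $\sigma_\Dyn(F,\zeta_\Dyn F)=\int\tilde A\,\dd\tilde A-A\,\dd A=0$, and $b(\theta,\zeta z)=b(\zeta\theta,z)$. So no isomorphism $\Conf^1\simeq\Dyn^1\oplus\Topf^1$ respects both the pairings and duality. The state is invariant nevertheless, by Theorem \ref{thmMain}: the obstruction involves only observables with $\ch x\neq0$, on which $\omega$ vanishes.

\end{document}
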